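\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rat}{\mathrm{ratio}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rep}[1]{\rightsquigarrow_{#1}}

\title{Approximate Comparison of Weighted Expressions without Synchronisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study weighted expressions over the natural numbers that combine arbitrary
$(\max,+)$-, $(\min,+)$- and alternating automata by sum, minimum, maximum and
the iterated forms of these operators, with no synchronisation condition. Their
exact comparison is undecidable. We prove an approximate Parikh theorem: up to
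any factor $1+\varepsilon$, the joint range of finitely many expressions is
effectively semi-linear on a logarithmic scale. Hence one can decide whether
$f=O(g)$, and compute the best constant to any relative precision. The latter
is new even for two $(\max,+)$-automata. We then add projection and show that
one projection on each side makes $f=O(g)$ undecidable. In particular,
comparison up to a constant factor is undecidable for cost monadic logic on
finite words.
\end{abstract}

\section{Introduction}

\paragraph{Quantitative languages}
A quantitative language attaches a number to a word, for instance the cost of
an execution. Checking a system against a quantitative specification amounts to
comparing two such functions. For $(\max,+)$- and $(\min,+)$-automata, the
question $f\leq g$ is undecidable~\cite{Krob}. Filiot, Mazzocchi and
Raskin~\cite{FMR} asked how expressive a formalism with decidable comparison
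can be. They combined unambiguous automata by arithmetic operators and iterated
sum, and found that two iterations which cut the input at different places can
simulate a counter machine. Their positive result is for \emph{synchronised}
expressions, where iterations at the same depth cut at the same places. It
rests on the semi-linearity of the range of these expressions.

\paragraph{Relaxed comparison}
Another approach keeps the model and weakens the question. Hashiguchi decided
boundedness of $(\min,+)$-automata~\cite{Has}. Colcombet decided, for all of
cost monadic logic, whether $f\leq\alpha\circ g$ for some function
$\alpha$~\cite{Col}. This does not distinguish $n$ from $n^2$, and sharper
results have been obtained one model at a time. Colcombet and Daviaud compare
two $(\min,+)$-automata up to a factor $1+\varepsilon$, and decide $f=O(g)$ for
them~\cite{CD}. Colcombet, Daviaud and Zuleger compute the exponent that
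relates a $(\max,+)$-automaton to the length of its input~\cite{CDZ}. Daviaud,
Purser and Tcheng show that $f=O(g)$ is \textsc{PSpace}-complete for two
$(\max,+)$-automata, and observe that the best constant cannot be computed
exactly~\cite{DPT}. As they explain, negating the weights does not transfer such
results from one semiring to the other, because restoring nonnegative weights
changes the growth rates.

\paragraph{Positive expressions}
In Section~\ref{sec:pos} we define expressions whose atoms are alternating
automata with natural weights, and in which sums, minima, maxima and their
iterations are nested freely. Our main result (Theorem~\ref{thm:main}) is that
the logarithm of the joint range of such expressions is effectively semi-linear,
up to an arbitrarily small error. So the least $c$ with $f\leq cg$ can be
approximated within any factor $1+\varepsilon$, and its finiteness is decidable.
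The same holds when $f$ and $g$ are polynomials in several expressions. This
contains the decidability results of~\cite{Has,CD,DPT}, though not the
complexity bound of~\cite{DPT}. To our knowledge, approximating $c$ was not
known to be possible even for two $(\max,+)$-automata.

The proof (Section~\ref{sec:flat}) goes through a structure theorem for tropical
matrices. Any product can be replaced, with a small relative loss in every
entry, by a product of the same matrices that is written with a bounded number
of concatenations and powers. The bound does not depend on the weights, and one
replacement serves several $(\min,+)$ and $(\max,+)$ products at once.

\paragraph{Expressions with projection}
In Section~\ref{sec:proj} we allow taking the minimum or the maximum of an
expression over all annotations of the input. With one such operation on each
side, $f=O(g)$ becomes undecidable (Theorem~\ref{thm:undec}). Consequently, the
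decidability theorem of~\cite{Col} fails if $\alpha$ is required to be linear.
Section~\ref{sec:disc} lists some remaining questions. The appendix contains
complete proofs of all statements.

\section{Quantitative Languages}\label{sec:prelim}

\paragraph{Words and values}
A \emph{quantitative language} (QL) is a partial function $f:\Sigma^+\to\N$. We
ignore the empty word, which would add at most one point to a range. Let
$[k]=\{1,\dots,k\}$. For $x,y\geq0$ and $\lambda\geq1$, we write
$x\approx_\lambda y$ if $x\leq\lambda y$ and $y\leq\lambda x$. This extends to
vectors coordinatewise. For sets of vectors, $X\approx_\lambda Y$ means that
every point of either set is related by $\approx_\lambda$ to a point of the
other.

\paragraph{Operators}
The QL $f+g$, $\min(f,g)$ and $\max(f,g)$ are defined on
$\dom(f)\cap\dom(g)$. As in~\cite{AFR,FMR}, the choice $f\triangleright g$
equals $f$ where $f$ is defined, and $g$ elsewhere. The split sum $f\odot g$
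maps a word with exactly one factorisation $uv$, where $u\in\dom(f)$ and
$v\in\dom(g)$, to $f(u)+g(v)$. The iterations $f^{\circledast}$, $f^{\min}$ and
$f^{\max}$ are defined on the words with exactly one factorisation
$u_1\cdots u_n$ into words of $\dom(f)$. They return the sum, the minimum and
the maximum of the $f(u_i)$.

\paragraph{Semi-linear sets}
A subset of $\Z^r$ is \emph{semi-linear} if it is a finite union of sets
$b+\N p_1+\dots+\N p_m$. These are effectively the sets definable in Presburger
arithmetic~\cite{GS}. For a rational $\rho>1$, let $\exp_\rho(i)=\rho^i$ for
$i\in\N$, and $\exp_\rho(-1)=0$. We call $i$ the \emph{code} of
$\exp_\rho(i)$, and apply $\exp_\rho$ to vectors coordinatewise.

\paragraph{Decision problems}
With $w$ ranging over $\dom(f)\cap\dom(g)$ and $\inf\emptyset=\infty$, let
\begin{align*}
\rat(f,g)&=\inf\{c\geq0\mid \forall w\ \ f(w)\leq c\,g(w)\},\\
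\rat_\infty(f,g)&=\inf\{c\geq0\mid \exists d\ \forall w\ \ f(w)\leq c\,g(w)+d\}.
\end{align*}
We write $f=O(g)$ if $\rat(f,g)$ is finite. Exact comparison asks whether
$\rat(f,g)\leq1$. All domains in this paper are effectively regular, so their
inclusion can be tested separately.

\paragraph{Weighted automata}
A $(\min,+)$-automaton is a nondeterministic automaton whose transitions carry
weights in $\N$. It maps an accepted word to the least total weight of an
accepting run. A $(\max,+)$-automaton takes the greatest.

An \emph{alternating automaton} has a finite set of states $Q$, an initial state
$q_0$, and final values $\tau:Q\to\{-\infty,0,+\infty\}$. For each state $q$ and
letter $a$, it has a term $\Delta(q,a)$ built by $\min$ and $\max$ from atoms
$c+p$, with $c\in\N$ and $p\in Q$. Let $V(q,\epsilon)=\tau(q)$, and let
$V(q,aw)$ be the value of $\Delta(q,a)$ when each $p$ is replaced by $V(p,w)$.
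The automaton maps $w$ to $V(q_0,w)$ whenever this is finite. The two previous
models are special cases.

\section{Positive Expressions}\label{sec:pos}

\begin{definition}
\emph{Positive expressions} are given by the grammar
\[
E::=A\mid E+E\mid\min(E,E)\mid\max(E,E)\mid E\triangleright E\mid E\odot E
\mid E^{\circledast}\mid E^{\min}\mid E^{\max},
\]
where $A$ ranges over alternating automata.
\end{definition}

We identify an expression with the QL it defines. Different iterations may cut
the input in unrelated ways. Exact comparison is undecidable, already for
atoms~\cite{Krob}, and joint ranges need not be semi-linear.

\begin{example}
Let $A$ map $a^nb$ to $n$, and let $B$ count the letters $b$. The joint range of
$(B,A^{\max},A^{\circledast})$ is $\{(x,y,z)\mid x\geq1,\ y\leq z\leq xy\}$. It
is not semi-linear, but its constraints are linear in $\log x$, $\log y$ and
$\log z$.
\end{example}

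Our main result says that, up to a small error, this is always so.

\begin{theorem}\label{thm:main}
Given positive expressions $E_1,\dots,E_r$ and a rational $\lambda>1$, one can
compute a rational $\rho\in(1,\lambda]$ and a semi-linear set
$S\subseteq(\N\cup\{-1\})^r$ such that
\[
\Big\{(E_1(w),\dots,E_r(w))\ \Big|\ w\in\bigcap_i\dom(E_i)\Big\}
\ \approx_\lambda\ \exp_\rho(S).
\]
\end{theorem}

The error in each coordinate is relative to that coordinate, however small it is
compared with the others or with $|w|$.

\begin{corollary}\label{cor:ratio}
Given positive expressions $E,F$ and a rational $\lambda>1$, one can decide
whether $\rat(E,F)$ is finite and, if so, compute a rational
$c\approx_\lambda\rat(E,F)$. The same holds for $\rat_\infty$. Both statements
remain true when $E$ and $F$ are polynomials, with coefficients in $\N$, in
positive expressions.
\end{corollary}

In particular, there is an algorithm that accepts whenever $E\leq F$, and
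rejects whenever $E(w)>(1+\varepsilon)F(w)$ for some $w$.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:flat}. The only property of
expressions that the proof uses is the following one.

\begin{definition}
A \emph{certificate} for a QL $f$ consists of a letter-to-letter morphism
$\xi:\Gamma^+\to\Sigma^+$, a regular language $R\subseteq\Gamma^+$, a
$(\min,+)$-automaton $L$ and a $(\max,+)$-automaton $U$, both defined on $R$,
such that:
\begin{enumerate}
\item if $v\in R$, then $\xi(v)\in\dom(f)$ and $L(v)\leq f(\xi(v))\leq U(v)$;
\item every $w\in\dom(f)$ is $\xi(v)$ for some $v\in R$ with $L(v)=U(v)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cert}
Every positive expression effectively has a certificate.
\end{proposition}

\section{Expressions with projection}\label{sec:proj}

Let $f$ be a QL over $\Gamma$ and $\xi:\Gamma^+\to\Sigma^+$ a letter-to-letter
morphism. The \emph{projections} $\inf_\xi f$ and $\sup_\xi f$ map
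$w\in\xi(\dom(f))$ to the least and to the greatest value of $f$ on
$\xi^{-1}(w)$. We call the words of $\xi^{-1}(w)$ \emph{annotations} of $w$.

Corollary~\ref{cor:ratio} extends to $\rat(\sup_\xi E,\inf_{\xi'}F)$: it
suffices to read $E$ and $F$ on pairs of annotations of the same word. With the
projections exchanged, decidability is lost.

\begin{theorem}\label{thm:undec}
Given a $(\max,+)$-automaton $U$, a $(\min,+)$-automaton $L$ and
letter-to-letter morphisms $\xi,\xi'$, it is undecidable whether
$\inf_\xi U=O(\sup_{\xi'}L)$.
\end{theorem}

\begin{proof}[Sketch]
A constant factor is too coarse to check the steps of a counter machine. We
instead write a tiling of the plane along the \emph{orders of magnitude} that
occur in a word. The word is a list of labelled numbers. If the left-hand side
is large, there is a large set of positions such that any $2^j$ consecutive ones
span a number of size at least $2^j$. Each of these positions thus sees a label
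at every scale $j$. If the right-hand side is small, then for most positions the
labels at scales $j$ and $j+s$ are compatible, for three shifts $s$. Two shifts
act as the directions of the plane, and the third wraps the scales around a
circle. A large ratio then forces a large correctly tiled square. Conversely, a
periodic tiling yields self-similar words of unbounded ratio. \qed
\end{proof}

Cost monadic logic~\cite{Col} extends monadic second-order logic with atoms
$|X|\leq N$ that occur positively. A formula maps a word to the least $N$ that
makes it true.

\begin{corollary}\label{cor:cost}
It is undecidable whether $f=O(g)$, for $f,g:\Sigma^+\to\N$ defined in cost
monadic logic.
\end{corollary}

\section{Approximate semi-linearity of positive expressions}\label{sec:flat}

\paragraph{Monoids with slack}
A \emph{monoid with slack} is a monoid with relations $\rep\lambda$, for
$\lambda\geq1$, that are reflexive, grow with $\lambda$, and satisfy
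\[
x\rep\lambda y\rep\mu z\ \Rightarrow\ x\rep{\lambda\mu}z,
\qquad
x\rep\lambda y\ \wedge\ x'\rep\lambda y'\ \Rightarrow\ xx'\rep\lambda yy'.
\]
We read $x\rep\lambda y$ as ``$y$ can replace $x$ with loss $\lambda$''. We use
the following instances, and their direct products with componentwise relations:
\begin{itemize}
\item finite monoids, where $\rep\lambda$ is equality;
\item $\bR=([0,\infty),+)$, where $\rep\lambda$ is $\approx_\lambda$;
\item $\bL_k$, the $k\times k$ matrices over $([0,\infty],\min,+)$, where
$X\rep\lambda Y$ if $Y\geq X/\lambda$ entrywise;
\item $\bU_k$, the $k\times k$ matrices over
$([0,\infty)\cup\{-\infty\},\max,+)$, where $X\rep\lambda Y$ if
$Y\leq\lambda X$ entrywise.
\end{itemize}

\paragraph{Flatness}
A \emph{pattern} is a term built from letters and $\epsilon$ by concatenation
and by powers $t^m$ with $m\in\N$. It denotes a word. Its \emph{size} is its
number of nodes, so the values of the exponents do not count. Given
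$x_1,\dots,x_n$ and a word $\pi=i_1\cdots i_m$ over $[n]$, we write $x_\pi$ for
$x_{i_1}\cdots x_{i_m}$.

\begin{definition}
A \emph{$(B,\lambda)$-resampling} of $x_1,\dots,x_n$ is a word $\pi$ over $[n]$,
denoted by a pattern of size at most $B$, such that
$x_1\cdots x_n\rep\lambda x_\pi$. A monoid with slack is \emph{flat} if for
every $\lambda>1$ there is a $B$ such that every finite sequence has a
$(B,\lambda)$-resampling.
\end{definition}

\begin{theorem}\label{thm:flat}
Every finite direct product of finite monoids, monoids $\bL_k$ and monoids
$\bU_k$ is flat. A bound $B$ is computable from the product and from a rational
$\lambda>1$.
\end{theorem}

Different components may call for different decompositions of the sequence. This
is the lack of synchronisation, and we handle it by strengthening the induction
hypothesis. Call $T$ \emph{stable} if $T\times M\times\bR^d$ is flat for every
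finite monoid $M$ and every $d$. Call $S$ \emph{tame} if $T\times S$ is flat for
every stable $T$.

Finite monoids and $\bR$ are tame by definition. If $T$ is stable, so is
$T\times M\times\bR^d$. Hence $T\times S$ is stable whenever $T$ is stable and
$S$ is tame, and finite products of tame monoids are tame. The first lemma shows
that tame monoids are flat.

\begin{lemma}\label{lem:base}
The trivial monoid is stable.
\end{lemma}

\paragraph{Iteration}
Let $\varphi:S\to[0,1]$ be such that $x\rep\lambda y$ implies
$\varphi(y)\geq\varphi(x)/\lambda$. Let $(V,\oplus)$ be $([0,\infty),+)$ or
$([0,1],\min)$. The monoid $S[\varphi,\oplus]$ extends $S$ with the
\emph{triples} $(l,m,r)\in S\times V\times S$, where
\begin{gather*}
x\,(l,m,r)=(xl,m,r),\qquad (l,m,r)\,x=(l,m,rx),\\
(l,m,r)(l',m',r')=(l,\ m\oplus\varphi(rl')\oplus m',\ r').
\end{gather*}
Triples are related only to triples, and $(l,m,r)\rep\lambda(l',m',r')$ if
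$l\rep\lambda l'$, $r\rep\lambda r'$ and $m'\geq m/\lambda$. Let $\#$ be the
triple of neutral elements. The middle component of
$\#x_1\#x_2\cdots\#x_n\#$ is $\varphi(x_1)\oplus\dots\oplus\varphi(x_n)$. For
$X\in\bL_k$, let $\varphi_0(X)$ be the minimum of $1$ and the entries of $X$.

\begin{lemma}\label{lem:iter}
If $S$ is tame, so is $S[\varphi,+]$. If $\bL_k$ is tame, so is
$\bL_k[\varphi_0,\min]$.
\end{lemma}

The central step is the following.

\begin{lemma}\label{lem:min}
$\bL_k$ is tame for every $k$.
\end{lemma}

\begin{proof}[Sketch]
We argue by induction on $k$. View a product as a layered graph, and draw each
vertex at a height equal to its distance from the source. Cut the picture into
horizontal slabs. A path pays for every slab it crosses. If a slab never
contains all $k$ vertices of a layer, crossing it is a shortest-path problem of
smaller width. The remaining case is that all $k$ vertices are close together,
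and we cut the sequence at such layers. This expresses a lower bound on the
entry through iterated sums and minima of narrower problems, to which
Lemma~\ref{lem:iter} applies. \qed
\end{proof}

\begin{lemma}\label{lem:max}
$\bU_k$ is tame for every $k$.
\end{lemma}

The proofs of these lemmas compute each bound from earlier ones, so
Theorem~\ref{thm:flat} follows.

\begin{proof}[of Theorem~\ref{thm:main}, sketch]
Annotate $w$ so that all certificates are tight, and resample the annotation.
The lower bounds $L$ hardly decrease and the upper bounds $U$ hardly increase,
so all values are nearly preserved. Up to their exponents, only finitely many
patterns arise. On each of them, $L$ and $U$ are terms in the exponents over
$+,\times,\min,\max$. After rounding to powers of $\rho$, these four operations
are Presburger-definable on codes. \qed
\end{proof}

\section{Discussion}\label{sec:disc}

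Corollary~\ref{cor:ratio} cannot be extended in three natural directions. The
error cannot be removed~\cite{Krob}. Subtraction cannot be added, since
$\max(E-F,0)=O(0)$ expresses $E\leq F$. Projection cannot be added, by
Theorem~\ref{thm:undec}.

Our bound on patterns comes from a nested recursion, and we do not claim that it
is elementary. Deciding $E=O(F)$ is \textsc{PSpace}-hard by~\cite{DPT}, and its
exact complexity remains open. We also leave open the case of two projections of
the same kind, and whether the ratio in Theorem~\ref{thm:undec} can be
approximated when it is known to be finite.

\appendix

\section{Proofs of Section~\ref{sec:pos}}

\subsection{Certificates: proof of Proposition~\ref{prop:cert}}

The idea of writing choices into the input is standard; it is used for runs
in~\cite{DPT}.

\underline{Atoms.}
Annotate a letter $a$ with a choice of one argument for every occurrence of
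$\min$ and $\max$ in the terms $\Delta(q,a)$. The automaton $L$ follows the
annotation at $\max$ and branches at $\min$, and $U$ does the opposite. Both
accept in the states of final value $0$. Let $R$ be the regular set of annotated
words on which no run of $L$ ends with final value $-\infty$, and no run of $U$
ends with final value $+\infty$.

Replacing a maximum by one of its arguments can only decrease the value, and
dually for a minimum. So for $v\in R$ we have
$-\infty<L(v)\leq V(q_0,\xi(v))\leq U(v)<+\infty$. If $V(q_0,w)$ is finite,
choosing optimal arguments everywhere gives a word of $R$ on which both middle
inequalities are equalities.

\underline{Operators.}
A QL with a certificate has the regular domain $\xi(R)$. A finite automaton can
guess two different factorisations of a word, so uniqueness of a factorisation
is a regular condition. Annotate the input with its factorisation, or with the
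relevant case of $\triangleright$, and with a certifying annotation of every
argument on its factor. Correct annotations form a regular language.

For $\triangleright$, use the automata of the relevant argument. For $+$,
$\odot$ and $\circledast$, let $L$ run the lower automata of all arguments, in
parallel or in sequence, and add their weights. Let $U$ do the same with the
upper automata. For a binary or iterated minimum, the annotation also marks one
argument. Then $L$ chooses an argument nondeterministically and runs its lower
automaton, while $U$ runs the upper automaton of the marked argument. The
inequalities always hold, and they are tight when the inner annotations are
tight and a least argument is marked. Maxima are dual. \qed

\subsection{Arithmetic on codes}\label{app:codes}

Fix a rational $\rho>1$. For $x\in\{0\}\cup[1,\infty)$, let $\lceil x\rceil$ be
the least element of $\{0,1,\rho,\rho^2,\dots\}$ that is at least $x$. A
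\emph{positive term} is built from variables and natural constants by
$+,\times,\min,\max$. Its \emph{rounded value} $\hat t$ is obtained by applying
$\lceil\cdot\rceil$ at every node, including the leaves. If $t$ has $|t|$ nodes,
induction gives
\begin{equation}\label{eq:round}
t\leq\hat t\leq\rho^{|t|}\,t .
\end{equation}

The code of $\hat t$ is a Presburger-definable function of the codes of the
rounded variables. This is clear for $\times$, $\min$, $\max$ and for zero
arguments. The code of $\lceil\rho^i+\rho^j\rceil$ is $\max(i,j)+e$, where $e$
is the least integer with $\rho^e\geq1+\rho^{-|i-j|}$, and $e=1$ as soon as
$\rho^{-|i-j|}\leq\rho-1$.

The set of codes of the numbers $\lceil m\rceil$, for $m\in\N$, is effectively
semi-linear too, since it contains every $i\geq1$ with
$\rho^i-\rho^{i-1}\geq1$.

\subsection{Proof of Corollary~\ref{cor:ratio}}

Let $E,F$ be polynomials in $E_1,\dots,E_r$. Apply Theorem~\ref{thm:main} with
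some $\mu>1$, and take the rounded values of the two polynomials on
$\exp_\rho(S)$. As $\rho\leq\mu$, this gives a semi-linear set $S'$ of pairs of
codes such that $\exp_\rho(S')$ is within a factor $\mu^D$ of the joint range of
$(E,F)$. Here $D$ depends only on the polynomials. Choose $\mu$ with
$\mu^{2D}\leq\lambda$.

Now $\rat(E,F)$ is the supremum of $x/y$ over the points $(x,y)$ of the range
with $x>0$, and $\rat_\infty(E,F)$ is the limit superior of $x/y$ as
$x\to\infty$. We read $x/0$ as $\infty$, and either quantity is $0$ if there are
no such points. On $\exp_\rho(S')$, each quantity is $0$, $\infty$ or $\rho^d$
with $d\in\Z$, and Presburger arithmetic determines which. It differs from the
true one by a factor of at most $\mu^{2D}$. \qed

\section{Proofs of Section~\ref{sec:proj}}

By Proposition~\ref{prop:cert}, an inf-projection of a positive expression is
also an inf-projection of a $(\max,+)$-automaton, namely of $U$ restricted to
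$R$. Dually, a sup-projection of a positive expression is a sup-projection of a
$(\min,+)$-automaton. So we may use positive expressions throughout.

\subsection{From several thresholds to one}

A \emph{system of order $r$} consists of:
\begin{itemize}
\item a regular language $W$, with functions $f_0,\dots,f_r$ on $W$ that are
inf-projections of positive expressions;
\item a regular set of annotations of words of $W$, called \emph{challenges},
with \emph{scores} $g_0,\dots,g_r$ given by positive expressions on this set.
\end{itemize}
All values must be at least $1$, and every word of $W$ must have a challenge. A
word $w\in W$ is \emph{$c$-good} if there are integers
$N_0\geq\dots\geq N_r\geq0$, with $N_0\geq1$, such that
\[
f_i(w)\geq cN_i\text{ for all }i,
\quad\text{and no challenge on $w$ has }g_i>N_i\text{ for all }i.
\]
The system is \emph{unbounded} if it has $c$-good words for every $c$. In order
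$0$, this says exactly that $f_0=O(g)$ fails, where $g$ is the sup-projection of
$g_0$.

\begin{lemma}\label{lem:merge}
From a system of order $r\geq1$ one can compute a system of order $r-1$ that is
unbounded if and only if the first one is.
\end{lemma}

\begin{proof}
The new words are the nonempty lists $w_1\$\cdots w_m\$$ of words of $W$, with a
fresh separator. Let
\[
f'_i=\min_t f_i(w_t)\quad(i<r-1),\qquad
f'_{r-1}=\min\Big(\min_t f_{r-1}(w_t),\ \sum_t f_r(w_t)\Big).
\]
A new challenge selects a nonempty set of items and a challenge on each. Its
scores $g'_i$ are given by the same formulas, with $t$ ranging over the selected
items. Items are annotated independently, so this is again a system.

Let $w$ be $c$-good with thresholds $N_0,\dots,N_r$. Take $m$ copies of $w$,
where $m=\lfloor N_{r-1}/N_r\rfloor$ if $N_r>0$, and $m>cN_{r-1}$ otherwise.
Then $f'_i\geq cN_i/2$ for all $i<r$. If a challenge had $g'_i>N_i$ for all
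$i<r$, each of its components would have $g_r\leq N_r$. This would give
$g'_{r-1}\leq mN_r\leq N_{r-1}$, a contradiction. So the list is $c/2$-good.

Conversely, let a list be $c$-good with thresholds $N_0,\dots,N_{r-1}$. Let
$n_t$ be the greatest score $g_r$ of a challenge on $w_t$ that has $g_i>N_i$ for
all $i<r$, or $0$ if there is none. Combining these challenges shows that
$\sum_t n_t\leq N_{r-1}$. Since $\sum_t f_r(w_t)\geq cN_{r-1}$, some $t$
satisfies $f_r(w_t)\geq cn_t$. Then $w_t$ is $c$-good, with $N_r=n_t$. \qed
\end{proof}

\subsection{Tilings along a line}

We use the theorem of Gurevich and Koryakov~\cite{GK}: no algorithm accepts all
finite sets of Wang tiles that have a doubly periodic tiling of $\Z^2$ and
rejects all those that have no tiling of $\Z^2$.

\begin{lemma}\label{lem:tile}
From a set of Wang tiles one can compute a finite set $\Lambda$ of labels and
relations $H_1,H_2,H_3\subseteq\Lambda^2$ with the following properties.
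\begin{enumerate}
\item If there is a doubly periodic tiling, then there are integers
$s_1\geq s_2\geq s_3\geq1$ and a map $\gamma:\N\to\Lambda$ such that
$(\gamma(j),\gamma(j'))\in H_i$ whenever $|j'-j-s_i|\leq2$.
\item If there is no tiling, then there is an $n$ for which the following holds.
For all integers $s_1\geq s_2\geq s_3\geq0$, there are at most $n$ pairs
$(j,i)$, with $0\leq j\leq j+s_i\leq2s_1$, such that no map
$\gamma:\{0,\dots,2s_1\}\to\Lambda$ satisfies
$(\gamma(j),\gamma(j+s_i))\in H_i$ for all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the maximum norm on $\Z^2$. A \emph{chart} is a centre $z\in\Z^2$ with a
correct tiling of $z+[-200,200]^2$. A label is a chart up to translation by
$100\Z^2$. Let $d_1=(0,0)$, $d_2=(0,20)$ and $d_3=(20,0)$. A pair of labels is
in $H_i$ if it is represented by two charts that agree on their overlap and
whose centres satisfy $\|z'-z-d_i\|\leq2$.

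1. Take a tiling invariant under $p\Z^2$, where $p$ is a positive multiple of
$100$. Let $\gamma(j)$ be the label of its chart centred at
$(j,\lfloor j/p\rfloor)$, and let $(s_1,s_2,s_3)=(p^2,20p,20)$. If
$|j'-j-s_i|\leq2$, then modulo $p\Z^2$ the two centres differ by $d_i$ plus a
vector of norm at most $2$.

2. Say that one label \emph{follows} another in direction $d$ if they are
represented by charts whose centres, $z'$ and $z$ respectively, satisfy
$\|z'-z-d\|\leq4$, and which agree on $z+[-150,150]^2$. Call a labelling of a
grid \emph{coherent} if each label is followed by its right neighbour in
direction $d_3$, and by its upper neighbour in direction $d_2$.

We first show that a coherent labelling of $\Z^2$ yields a tiling. On each edge
of the grid, the labels determine the offset $z'-z$ modulo $100$, hence exactly.
Around a unit square the offsets add up to a vector of $100\Z^2$ of norm at most
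$16$, hence to $0$. So we can choose a chart for each $v\in\Z^2$, with centre
$z(v)$, that realises all offsets. These centres satisfy
\[
\|z(v')-z(v)-20(v'-v)\|\leq8\|v'-v\| .
\]
Let $y\in\Z^2$, and let $z(v)$ be a nearest centre, at distance $D$. Choose $v'$
such that $20(v'-v)$ is within $10$ of $y-z(v)$. Then
$D\leq\|z(v')-y\|\leq10+8(D+10)/20$, so $D\leq23$.

If $z(v)$ and $z(v')$ are both within $24$ of $y$, then $\|v'-v\|\leq4$. Along a
shortest grid path from $v$ to $v'$, all centres are within $24+4\cdot28<150$ of
$y$. So the two charts put the same tile at $y$, and we give $y$ this tile. Two
adjacent points receive their tiles from a common chart, so the tiling is
correct.

If there is no tiling, then by compactness some $m\times m$ grid has no coherent
labelling. Given $s_1,s_2,s_3$, attach to the grid point $(u,v)$ the number
$(us_3+vs_2)\bmod s_1$, or $0$ if $s_1=0$. Consider an edge in direction $d_i$
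whose ends carry $j$ and $j'$. Then $j+s_i$ is $j'$ or $j'+s_1$. Take the pair
$(j,i)$, and in the second case also $(j',1)$. If $\gamma$ satisfies these
pairs, then $\gamma(j')$ follows $\gamma(j)$ in direction $d_i$. This cannot
hold for all edges, so $n=4m^2$ works. \qed
\end{proof}

\subsection{Undecidability: proof of Theorem~\ref{thm:undec}}

Given a tile set, we build a system of order $3$ that is unbounded if there is a
doubly periodic tiling, and is not if there is no tiling. The theorem then
follows from Lemma~\ref{lem:merge} and~\cite{GK}.

\underline{The system.}
A \emph{record} $x$ consists of a label and three nonempty lists of positive
integers written in unary. Let $a(x)$ be the least integer in the three lists.
Let $k_i(x)$ be the length of the $i$th list and $b_i(x)$ its sum, so that
$b_i(x)\geq k_i(x)a(x)$. The words of $W$ are the nonempty sequences
$x_1x_2\cdots$ of records.

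The \emph{cost} of an interval of records is $1$ if it has one record, and the
greatest value of $a$ on it otherwise. Let $f_0$ be the least total cost of a
partition of the word into intervals, and let
\[
f_1=\min\big(a(x_1),\ \min_x k_1(x)\big),\qquad
f_2=\min_x k_2(x),\qquad f_3=\min_x k_3(x).
\]

The \emph{size challenge} has its four scores equal to $b_1(x_1)$. A
\emph{challenge of type $i\in[3]$} marks a nonempty family of disjoint
intervals. In each interval $I$ it marks a record $y_I$ and a nonempty set $X_I$
of records, such that for every $x\in X_I$ the pair of labels of $(x,y_I)$ is
not in $H_i$. Its score $g_i$ is $\min_I|X_I|$, and its three other scores are
\begin{equation}\label{eq:score}
\sum_I\min\Big(a(y_I),\ \min_{x\in X_I}b_i(x)\Big).
\end{equation}
Challenges form a regular set. Once the partition or the challenge is written
into the word, all these quantities are nested sums, minima and maxima over
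delimited factors. They are therefore given by positive expressions.

\underline{A periodic tiling makes the system unbounded.}
Take $s_1,s_2,s_3$ and $\gamma$ from Lemma~\ref{lem:tile}. Let $J=2s_1+1$, and
let $q>J$ be an integer. The word has one record for each of the $q^J$
consecutive integers that start at $q^{s_1-1}$. The \emph{level} of such an
integer is the greatest $j$ for which $q^j$ divides it; it is at most $J$. A
record of level $j$ has label $\gamma(j)$, and its $i$th list consists of
$q^{s_i}$ copies of $q^{j+1}$. Let $N_0=2q^{J-1}$, and $N_i=q^{s_i-1}$ for
$i\in[3]$.

We have $f_i=qN_i$ for $i\in[3]$. An interval of $\ell$ records contains one of
level at least $\lfloor\log_q\ell\rfloor$, so it costs at least $\ell$. Hence
$f_0\geq q^J=qN_0/2$. The size challenge scores $q^{2s_1}\leq N_0$.

Consider a challenge of type $i$ with $g_i>N_i$, and one of its intervals $I$.
Let $j$ be the least level in $X_I$ and $j'$ the level of $y_I$. Then $I$
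contains more than $N_i$ multiples of $q^j$, so $|I|\geq q^{j+s_i-1}$. The
labels are not in $H_i$, so $|j'-j-s_i|\geq3$. The term of $I$
in~\eqref{eq:score} is $\min(q^{j'+1},q^{j+1+s_i})$, and there are two cases.
\begin{itemize}
\item If $j'\leq j+s_i-3$, the term is at most $|I|/q$. These terms add up to at
most $q^{J-1}$.
\item If $j'\geq j+s_i+3$, the term is at most $q^{j'-2}$. There are at most
$q^{J-j'}$ records of level $j'$, so these terms add up to at most
$(J+1)q^{J-2}\leq q^{J-1}$.
\end{itemize}
Thus $g_0\leq N_0$. The word is $q/2$-good, and $q$ is arbitrarily large.

\underline{Without a tiling, the system is not unbounded.}
Take $n$ from Lemma~\ref{lem:tile}, and suppose that $w$ is $8n$-good with
thresholds $N_0,\dots,N_3$. For $i\in[3]$, let $s_i\in\N$ be least such that
$2^{s_i}\geq4nN_i$. Then $s_1\geq s_2\geq s_3$ and $2^{s_i}\leq f_i(w)$. By the
size challenge,
\[
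2^{2s_1}\leq f_1(w)^2\leq k_1(x_1)\,a(x_1)\leq b_1(x_1)\leq N_0 .
\]

We build a set $P$ of positions such that $|P\cap I|$ is at most the cost of
$I$, for every interval $I$. Scan the records from left to right, and add the
current position unless this violates the condition for an interval that ends
there. Costs grow with intervals, so the condition holds for all intervals.
Moreover, every position is the right end of an interval on which it is an
equality. Starting from the right, we can partition $w$ into such intervals.
Hence $|P|\geq f_0(w)\geq8nN_0$. Remove fewer than $N_0$ elements so that
$2^{2s_1}$ divides $|P|$. We still have $|P|\geq4nN_0$.

For $0\leq j\leq2s_1$, cut $P$ into \emph{$j$-windows} of $2^j$ consecutive
elements. They span disjoint intervals. Each of these contains a record with
$a\geq2^j$; choose one as the \emph{leader} of the window. For $p\in P$, let
$\gamma_p(j)$ be the label of the leader of the $j$-window of $p$.

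Fix one of the pairs $(j,i)$ of Lemma~\ref{lem:tile}. Call a $j$-window
\emph{faulty} if its points $p$ have
$(\gamma_p(j),\gamma_p(j+s_i))\notin H_i$. Call a $(j+s_i)$-window \emph{bad} if
it contains more than $N_i$ faulty windows. If there are bad windows, their
intervals form a challenge of type $i$, in which $y_I$ is the leader and $X_I$
is the set of leaders of the faulty windows inside. This challenge has
$g_i>N_i$, so the sum~\eqref{eq:score} is at most $N_0$. Each of its terms is at
least $2^{j+s_i}$, because $b_i(x)\geq2^{s_i}a(x)$. So the bad windows contain
at most $N_0\leq|P|/(4n)$ points.

In every other $(j+s_i)$-window, the proportion of points in faulty windows is
at most $N_i/2^{s_i}\leq1/(4n)$. Hence at most $|P|/(2n)$ of the maps $\gamma_p$
violate the pair $(j,i)$. Some $\gamma_p$ therefore satisfies all the pairs,
which contradicts Lemma~\ref{lem:tile}. \qed

\subsection{Proof of Corollary~\ref{cor:cost}}

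Replacing all positive weights by $1$ changes the functions of
Theorem~\ref{thm:undec} by at most a constant factor. Then $\inf_\xi U\leq N$
says that for some accepted annotation, every accepting run has at most $N$
transitions of weight $1$. Similarly, $\sup_{\xi'}L\leq N$ says that every
accepted annotation has an accepting run with at most $N$ such transitions. Both
are cost monadic formulas. We make both true outside the common domain of the
two functions, which is regular. \qed

\section{Proofs of Section~\ref{sec:flat}}

Throughout, $\delta$ is the inverse of a large integer and $\mu>1$ is a rational
close to $1$. Both are chosen from the target loss and the monoid, never from
the sequence, and ``bounded'' means independent of the sequence. In a sequence
$x_1,\dots,x_n$, we call the indices \emph{letters}. Letter $i$ lies between the
\emph{gaps} $i-1$ and $i$.

\subsection{Three tools}

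\paragraph{Composition}
A sequence of length $m\geq1$ is its own $(2m,1)$-resampling. Suppose that a
sequence is cut into factors, that each factor has a $(B,\lambda)$-resampling,
and that the sequence of their products has a $(B',\lambda')$-resampling.
Substitution gives a $(BB',\lambda\lambda')$-resampling of the whole. In
particular, a bounded number of factors can be resampled separately.

\paragraph{Colours}
Colour the gaps with boundedly many colours $c(i)$, giving the gaps $0$ and $n$
two colours used nowhere else. A word $\pi$ \emph{respects} the colouring if it
starts with $1$, ends with $n$, and $c(i)=c(j-1)$ whenever $j$ directly follows
$i$. The letters $1$ and $n$ then occur only once, and the gaps of $\pi$ inherit
colours. This condition is enforced by a finite monoid. Map $i$ to
$(c(i-1),c(i))$, let $(a,b)(b,c)=(a,c)$, let all other products of pairs be
zero, and adjoin an identity.

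\paragraph{Companions}
Suppose that for each $\lambda>1$ there are a tame $S'$ and a $\mu>1$ with the
following property. Every sequence $x_1,\dots,x_n$ in $S$ has a \emph{companion}
$x'_1,\dots,x'_n$ in $S'$ such that, for all $\pi$,
\[
x'_1\cdots x'_n\rep\mu x'_\pi\quad\Rightarrow\quad
x_1\cdots x_n\rep\lambda x_\pi .
\]
Then $S$ is tame. Indeed, to resample a sequence $(t_i,x_i)$ in $T\times S$, it
suffices to resample $(t_i,x'_i)$ in $T\times S'$ with loss $\min(\lambda,\mu)$.
Each $x'_i$ may depend on the whole sequence. Products of tame monoids are tame,
so for matrices it is enough to find a companion for each entry.

\subsection{Proof of Lemma~\ref{lem:base}}

We decompose into cycles, as for Parikh's theorem~\cite{Parikh}. Consider a
sequence in $M\times\bR^d$. A coordinate whose total is $0$ stays $0$ in every
resampling. Scale the other coordinates so that their totals are $1$.

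The products of the prefixes in $M$ form a walk whose edges are the letters. Cut
it at the first visit of each element. From each piece, remove simple cycles
until a simple path remains. What is left is a walk of length at most $|M|^2$
that has the same ends and visits the same elements. Each removed cycle has
length at most $|M|$. It can be reinserted any number of times without changing
the product in $M$.

At most $d/\delta$ cycles weigh more than $\delta$ in some coordinate. Reinsert
each of them once. By Carath\'eodory's theorem for cones, the total weight of
the other cycles is a nonnegative combination of the weights of at most $d$ of
them. Reinsert these, with the coefficients rounded down as exponents. The
pattern has bounded size, and each total is now in $[1-d\delta,1]$. \qed

\subsection{Proof of Lemma~\ref{lem:iter}}

Let $T$ be stable, and consider a sequence in $T\times S[\varphi,\oplus]$. If it
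contains no triple, we use the flatness of $T\times S$. Otherwise, cut it into
factors that contain exactly one triple each. Such a factor has a bounded
resampling, by the flatness of $T\times S$ on both sides of the triple. By
composition, we may therefore assume that every letter $i$ carries a triple
$(l_i,m_i,r_i)$.

Let $\theta$ be the middle component of the product, and let
$g_i=\varphi(r_il_{i+1})$ for $0<i<n$. We always keep the first and the last
element in place, using colours. The outer components of the product are then
unchanged.

\underline{Sum.}
Here $\theta=\sum m_i+\sum g_i$. We use the shifting argument of~\cite{Baker}.
For some residue class of gaps modulo $1/\delta$, the $g_i$ add up to at most
$\delta\theta$. Cut the sequence at these gaps. The factors have bounded length,
and the middle components of their products add up to at least
$(1-\delta)\theta$. Since $T$ is stable, the sequence of these products has a
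bounded resampling with loss $\mu$ both in $T$ and on this sum. As
$\varphi\geq0$, the new middle component is at least $(1-\delta)\theta/\mu$.

\underline{Minimum.}
Here all $m_i$ and $g_i$ are at least $\theta$. If $\theta=0$, it is enough to
resample in $T$. Otherwise, for a matrix $X$, let $\bar X$ be obtained by
truncating the entries at $\theta$ and rounding them down to multiples of
$\delta\theta$. Colour the gap $i$ by $(\bar r_i,\bar l_{i+1})$; there are
boundedly many colours. All entries of $r_il_{i+1}$ are at least $\theta$, so
all entries of $\bar r_i\bar l_{i+1}$ are at least $(1-2\delta)\theta$.

Resample in $T$, respecting the colours. If $j$ follows $i$, then
$r_il_j\geq\bar r_i\bar l_j=\bar r_i\bar l_{i+1}$. So the new middle component
is at least $(1-2\delta)\theta$. \qed

\subsection{Min-plus matrices: proof of Lemma~\ref{lem:min}}

For $k\geq0$, let $\bP_k$ be the submonoid of $\bL_{k+2}$, with indices
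$[k]\cup\{s,t\}$, in which $X[s,s]=X[t,t]=0$ and all other entries of column $s$
and of row $t$ are $\infty$. A path may thus leave the source $s$ and enter the
sink $t$ at any time. The $(s,t)$-entry of a product is at most that of any of
its factors.

In $\bP_0$ only the $(s,t)$-entry varies, and the product takes its minimum.
Every $\pi$ therefore has loss $1$, so $\bP_0$ is tame. Let $k\geq1$, and assume
that $\bP_{k-1}$ is tame. We show that $\bL_k$ is tame, and then that $\bP_k$
is.

In both steps, we fix a sequence $X_1,\dots,X_n$ with $n\geq2$ and an entry
$(p_0,q_0)$ of its product, and we build a companion. An entry $0$ needs none.
An entry $\infty$ is preserved by the Boolean matrices that record which entries
are finite. Otherwise we scale the weights so that the entry is $1$. The
\emph{height} $h_i(p)$ of the state $p$ at the gap $i$ is
$\min(1,(X_1\cdots X_i)[p_0,p])$. It satisfies
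\begin{equation}\label{eq:height}
h_i(q)\leq h_{i-1}(p)+X_i[p,q].
\end{equation}

\paragraph{Slabs}
The next construction is a form of the classical duality between shortest paths
and packings of cuts. A \emph{slab} is an interval $\sigma=[a,b]\subseteq[0,1]$
with $a<b$. At a given gap, a state is \emph{low} for $\sigma$ if its height is
at most $a$, \emph{high} if its height is at least $b$, and \emph{inside}
otherwise. We call this the \emph{classification} of the gap. A step from $p$ to
$q$ at letter $i$ has a \emph{charge} to $\sigma$: the length of
$[h_{i-1}(p),h_i(q)]\cap\sigma$, which is $0$ if the step does not go up.

Suppose that fewer than $k$ states are inside at each of the gaps $i-1$ and $i$.
At each of these gaps, rename the low states $s$, the high states $t$, and the
inside states $1,2,\dots$ in the order of their indices. Define
$Z_i^\sigma\in\bP_{k-1}$ as follows. If $p$ is not high at $i-1$ and $q$ is not
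low at $i$, the entry between their new names is the charge from $p$ to $q$.
This charge depends only on the new names. All remaining entries are $\infty$,
except the two loops. We need three facts.
\begin{description}
\item[(S1)] The charges of a step to slabs with disjoint interiors add up to at
most its weight. This follows from~\eqref{eq:height}.
\item[(S2)] The $(s,t)$-entry of $Z^\sigma_iZ^\sigma_{i+1}\cdots Z^\sigma_j$ is
at least $b-a$. Indeed, along a path of finite weight from $s$ to $t$, the
height intervals of the steps cover $\sigma$.
\item[(S3)] Take any sequence of letters, each with a slab of its own. Assume
that the classification after each letter is the classification before the next.
Then a path over these letters from a low state to a high state has total charge
at least the $(s,t)$-entry of the product of their matrices $Z$. To see this,
take the first time the path is high and the last earlier time it is low. In
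between it is inside. Rename this part, and extend it by loops on $s$ and $t$.
\end{description}

\subsubsection{Step 1: $\bL_k$ is tame.}
Let $\lo_i$ and $\hi_i$ be the least and the greatest height at the gap $i$.
Weights are nonnegative, so $\lo_i$ is nondecreasing.

\underline{Blocks.}
Let $i_0=0$ and $a_0=0$. Given $i_j<n$ and $a_j$, let $i_{j+1}$ be the least $i$
with $i_j<i<n$ and
\begin{equation}\label{eq:cut}
\hi_i-\lo_i<\delta\,(\lo_i-a_j),
\end{equation}
and let $a_{j+1}=\lo_{i_{j+1}}$. If there is no such $i$, let $i_{j+1}=n$ and
$a_{j+1}=1$, and stop. \emph{Block} $j$ consists of the letters between the gaps
$i_j$ and $i_{j+1}$. The numbers $d_j=a_{j+1}-a_j$ are nonnegative and add up to
$1$. Let $d_{-1}=0$, and attach to block $j$ the interval
\[
I_j=[\,a_j+\delta d_{j-1}+\delta d_j,\ a_{j+1}\,].
\]
If its interior is empty, call the block \emph{idle}. Otherwise divide $I_j$
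into $J=\delta^{-2}$ equal slabs, numbered upwards. The lengths of the intervals
of the non-idle blocks add up to at least $1-2\delta$.

Consider a slab of block $j$. If $j\geq1$, all states are low at the gap $i_j$,
by~\eqref{eq:cut}. If the block is not the last one, all states are high at the
gap $i_{j+1}$. The state $p_0$ is low at the gap $0$, and $q_0$ is high at the
gap $n$. Finally, suppose that all $k$ states were inside at a gap $i$ with
$i_j<i<i_{j+1}$. Then $\hi_i-\lo_i<\delta^2d_j$ and $\lo_i-a_j>\delta d_j$,
so~\eqref{eq:cut} would hold, contrary to the choice of $i_{j+1}$. Hence all the
matrices $Z_i^\sigma$ of the block are defined.

\underline{The companion.}
On $S=\bP_{k-1}^J$, let $\varphi$ be the minimum of $1$ and the sum of the $J$
entries $(s,t)$. The monoid $S[\varphi,+]$ is tame by Lemma~\ref{lem:iter}. Map
a letter of a non-idle block to the tuple of its $J$ matrices $Z^\sigma_i$. Map
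a letter of an idle block to a tuple whose $(s,t)$-entries are $0$. Multiply by
$\#$ on the right for the last letter of each block, and on the left for letter
$1$. By (S2), the middle component of the product is at least $1-2\delta$.

We add a colouring. The gaps between blocks get the colour ``cut'', and the gaps
within idle blocks the colour ``idle''. A gap within another block is coloured
by its classifications for the $J$ slabs of that block.

\underline{Correctness.}
Let $\pi$ respect the colours and have loss $\mu$ on the companion. Its cut gaps
divide it into \emph{new blocks}, whose values under $\varphi$ add up to at
least $(1-2\delta)/\mu$. A new block either has only idle letters, and then has
value $0$, or has no idle letter.

Take a path over $\pi$ from $p_0$ to $q_0$, and a non-idle new block. This block
begins with the first letter of an old block and ends with the last letter of an
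old block. So for each of the $J$ slab numbers, the path enters it low and
leaves it high. By (S3) and (S1), the weight of the path in the block is at
least the value of the block. Hence $X_\pi[p_0,q_0]\geq(1-2\delta)/\mu$, and
$\bL_k$ is tame.

\subsubsection{Step 2: $\bP_k$ is tame.}
Row $t$ and column $s$ are constant, and the other entries reduce to $(s,t)$. If
$p_0\in[k]$, replace the steps that leave $s$ in $X_1$ by copies of those that
leave $p_0$, and delete the steps that leave $s$ in the other matrices, always
keeping the loop. If $q_0\in[k]$, treat $t$ and $X_n$ symmetrically. When $\pi$
uses $1$ and $n$ exactly at its two ends, the new $(s,t)$-entry is the old
$(p_0,q_0)$-entry. So let $(p_0,q_0)=(s,t)$. Then $h_i(s)=0$ and $h_i(t)=1$ for
all $i$.

\underline{Periods.}
Divide $[0,1]$ into $\delta^{-2}$ slabs of width $\delta^2$. A gap is
\emph{full} for a slab if all states of $[k]$ are inside that slab. The bottom
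of the slab is then the \emph{level} of the gap. Among the gaps $1,\dots,n-1$,
let the first \emph{cut} be the first full gap. Let each further cut be the next
full gap whose level differs by at least $\delta$ from that of the previous cut.
The cuts divide the sequence into \emph{periods}.

A slab is \emph{good} for a period if no gap of the period, its ends included,
is full for it. A slab that is not good has its bottom at distance less than
$\delta$ from the level of the cut that opens the period, or else the last gap
of the period is full for it. These slabs therefore have total width at most
$2\delta$.

A period is \emph{rising} if it goes from a cut of level $b$ to a cut of level
$b'>b$. Then $b'-b\geq\delta$. By~\eqref{eq:height}, a path that crosses it
within $[k]$ weighs at least $b'-b-\delta^2\geq(1-\delta)(b'-b)$.

\underline{The companion.}
It has three parts.
\begin{enumerate}
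\item For each slab $\sigma$, there is a sequence in $\bP_{k-1}$. Letter $i$ is
mapped to $Z_i^\sigma$ if $\sigma$ is good for its period. Otherwise it is
mapped to the matrix whose only finite entries are the loops on $s$ and $t$. By
(S2), the $(s,t)$-entry of the product is at least $\delta^2$.
\item There is a sequence in $\bL_k[\varphi_0,\min]$, which is tame by Step~1
and Lemma~\ref{lem:iter}. In a period rising from $b$ to $b'$, letter $i$ is
mapped to the $[k]\times[k]$ part of $X_i/(b'-b)$. The other letters are mapped
to the matrix whose entries are all $\infty$. We insert $\#$ around periods as
in Step~1. The middle component of the product is at least $1-\delta$.
\item The colour of a gap records its classifications for all slabs, and whether
it is a cut. For a gap within a period, it also records the good slabs of the
period and the levels of the cuts at its ends, where these exist.
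\end{enumerate}

\underline{Correctness.}
Let $\pi$ respect the colours and have loss $\mu$ on the companion. Its cut gaps
divide it into \emph{new periods}, and the colour of a cut determines its level.
All letters of a new period come from old periods with the same good slabs and
the same end levels. We obtain two bounds for a path that crosses a new period.
\begin{description}
\item[(a)] Suppose that it starts low and ends high for a family of slabs of
total width $\omega$. By part~1 and (S3), it is charged at least $\delta^2/\mu$
for each good slab of the family. By (S1), it weighs at least
$(\omega-2\delta)/\mu$.
\item[(b)] Suppose that it stays in $[k]$ between cuts of levels $b$ and $b'$.
By part~2, it weighs at least $(1-\delta)\max(b'-b,0)/\mu$.
\end{description}

Take a path over $\pi$ from $s$ to $t$. If it is in $\{s,t\}$ at every cut, it
goes from $s$ to $t$ within one new period, and weighs at least
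$(1-2\delta)/\mu$ by (a). Otherwise, the cuts at which it is in $[k]$ are
consecutive. Let $c_1,\dots,c_r$ be their levels. Apply (a) to the period before
them, with the slabs in $[0,c_1]$, and to the period after them, with the slabs
in $[c_r+\delta^2,1]$. Apply (b) in between. The weight of the path, multiplied
by $\mu$, is at least
\[
(c_1-2\delta)+(1-\delta)\max(c_r-c_1,0)+(1-c_r-\delta^2-2\delta)
\ \geq\ 1-6\delta .
\]
Hence $X_\pi[s,t]\geq(1-6\delta)/\mu$, and $\bP_k$ is tame. \qed

\subsection{Max-plus matrices: proof of Lemma~\ref{lem:max}}

The \emph{support} of a matrix is the set of positions of its finite entries.
Supports form a finite monoid $M$. By Simon's theorem~\cite{Simon}, every
nonempty sequence in $M$ has a factorisation tree of height at most $9|M|$, in
which each inner node has two children, or has children that all evaluate to the
same idempotent. Let $T$ be stable. By composition along this tree, it suffices
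to resample, with arbitrarily small loss, the sequences in $T\times\bU_k$ whose
matrices $X_1,\dots,X_n$ all have the same idempotent support $e$. We may assume
that $n>3/\delta$.

The relation $e$ is transitive. Write $u\sim v$ if $(u,v)$ and $(v,u)$ are in
$e$. This is an equivalence on the states $u$ with $(u,u)\in e$, and it has at
most $k$ \emph{classes}. A path between two states of a class stays in that
class. Any path has fewer than $k$ steps $(u,v)$ with $u\not\sim v$. For a class
$C$, let $a_i^C$ be the greatest entry of $X_i$ in $C\times C$, and let
$A_C=\sum_{1<i<n}a_i^C$.

\underline{Blocks.}
Cut the sequence into a nonempty head, consecutive \emph{blocks} of length
$1/\delta$, and a nonempty tail, where the head and the tail have length at most
$1/\delta$. Let $Y_j$ be the product of block $j$, and $b_j^C$ its greatest
entry in $C\times C$. Then $\sum_j b_j^C\leq A_C$. Let $\beta_j^C$ be the sum of
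$a_i^C$ over the first and the last letter of the block.

There are $1/\delta$ choices for the length of the head. Over these choices, the
average of $\sum_{C:A_C>0}\sum_j\beta_j^C/A_C$ is at most $2k\delta$. We can
therefore ensure that
\begin{equation}\label{eq:beta}
\textstyle\sum_j\beta_j^C\leq2k\delta A_C\quad\text{for all }C .
\end{equation}
Changing the first and the last state of a best path in $C$ shows that
\begin{equation}\label{eq:uniform}
Y_j[u,v]\geq b_j^C-\beta_j^C\quad\text{for all }u,v\in C .
\end{equation}

\underline{Segments.}
Group the blocks greedily into \emph{segments}, each of which is a single block
or satisfies $\sum_j b_j^C\leq\delta A_C$ for all $C$. Two consecutive segments
together violate one of these inequalities, so there are at most $2k/\delta+1$
segments.

We keep the head, the tail and the segments that have a single block. We
resample each other segment as a sequence of blocks. Since $T$ is stable, we can
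do so with a bounded pattern that has loss $\mu$ in $T$ and on each sum
$\sum_j b_j^C$, and that preserves the following products in finite monoids.
\begin{itemize}
\item The product of the matrices that record whether each entry of $Y_j$ is
$-\infty$, zero or positive.
\item For each positive entry $N$ of $X_1\cdots X_n$, the product of the
matrices $Z_j$ defined as follows. They have support $e$. The entry $Z_j[u,v]$
is $0$ if $u\sim v$, and otherwise it is $Y_j[u,v]/(\delta N)$ rounded up to an
integer. Entries and sums are truncated at $1/\delta+k+1$.
\end{itemize}

\underline{Correctness.}
The first product preserves the entries $-\infty$ and $0$. Let
$N=(X_1\cdots X_n)[p,q]$ be positive. Call a class $C$ \emph{relevant} if
$(p,u)$ and $(u,q)$ are in $e$ for $u\in C$. In that case, a path from $p$ to
$q$ can collect $a_i^C$ at all even $i$ with $1<i<n$, and another can do so at
all odd $i$. So $A_C\leq2N$.

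Take a path from $p$ to $q$ in the new sequence. The classes it meets are
relevant. Consider a resampled segment, with old product $W$ and new product
$W'$, and let $u,v$ be the states of the path at its ends. Since $W$ and $W'$
have the same support, there is a path from $p$ to $q$ in the old sequence
through the same states at the ends of all segments. The best such path weighs
at most $N$. In particular, $W[u,v]\leq N$.

If $u$ and $v$ lie in a class $C$, then by~\eqref{eq:uniform}
\[
W'[u,v]\leq\mu\textstyle\sum_j b_j^C\leq\mu\big(W[u,v]+\sum_j\beta_j^C\big),
\]
where $j$ ranges over the old segment. By~\eqref{eq:beta}, the $\beta_j^C$ add
up to at most $4k^2\delta N$ over all segments and all relevant classes.

The case $u\not\sim v$ occurs in fewer than $k$ segments. Let $z$ be the
$(u,v)$-entry of the product of the $Z_j$ over the segment. Then
$z\delta N\leq W[u,v]+k\delta N$, so $z$ is below the truncation bound. In the
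new segment, the steps between inequivalent states therefore weigh at most
$z\delta N$ in total. The steps within classes weigh at most
$\mu\delta A_C\leq2\mu\delta N$ for each relevant class. Hence
$W'[u,v]\leq W[u,v]+3k\mu\delta N$.

Summing over the segments, the new path weighs at most $\mu(1+7k^2\delta)N$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Choose a rational $\mu>1$ with $\mu^3\leq\lambda$. Take certificates for
$E_1,\dots,E_r$. By annotating each letter with a tuple, we may assume that they
share $\Gamma$, $\xi$ and $R$, with $\xi(R)=\bigcap_i\dom(E_i)$. Let $L_i,U_i$
be their automata, all with at most $k$ states, and let $M$ be a finite monoid
that recognises $R$.

\underline{Bounded patterns suffice.}
Map each letter of $\Gamma$ to its image in $M$ and to its transition matrices
in all the $L_i$ and $U_i$. Let $B$ be the bound of Theorem~\ref{thm:flat} for
this product and the loss $\mu$. For $w\in\xi(R)$, choose an annotation $v\in R$
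with $L_i(v)=E_i(w)=U_i(v)$ for all $i$. Resampling $v$ gives a word $v'\in R$,
denoted by a pattern over $\Gamma$ of size at most $B$, such that
\begin{equation}\label{eq:sandwich}
E_i(w)/\mu\leq L_i(v')\leq U_i(v')\leq\mu E_i(w)\quad\text{for all }i .
\end{equation}

\underline{Powers of a matrix.}
Let $X$ be a $(\min,+)$ or $(\max,+)$ matrix of dimension at most $k$, and let
$m\geq2k^2$. We recall why $X^m[p,q]$ is the optimum of
\begin{equation}\label{eq:power}
\mathrm{weight}(\omega)+\frac{m-|\omega|}{|c|}\,\mathrm{weight}(c),
\end{equation}
where $\omega$ is a walk from $p$ to $q$ of length less than $2k^2$, and $c$ is
a simple cycle that meets $\omega$ and whose length divides $m-|\omega|$.

Each such value is the weight of a walk of length $m$. Conversely, take an
optimal walk. Let $c$ have the best mean weight among the simple cycles that
meet it, and split the walk in two at a vertex $u$ of $c$. A part of length at
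least $k|c|$ contains a nonempty closed walk whose length is a multiple of
$|c|$. This closed walk decomposes into simple cycles, so its mean is no better
than that of $c$. We can thus trade it for copies of $c$ at $u$. Repeating this
makes both parts shorter than $k^2$.

\underline{Values on patterns.}
Up to their exponents, there are finitely many patterns over $\Gamma$ of size at
most $B$. Let $m_0=\max(2k^2,|M|)$ and $\ell=m_0!$. Split each pattern into
finitely many \emph{cases}. In a case, each exponent is either a constant below
$m_0$, or has the form $m_1+\ell y$, with a constant $m_0\leq m_1<m_0+\ell$ and
a fresh variable $y\in\N$.

Within a case, the image in $M$ does not depend on the variables. Keep only the
cases whose words are in $R$. For $m=m_1+\ell y$, the pairs $(\omega,c)$
in~\eqref{eq:power} depend only on $m_1$ and on the support of $X$. The fraction
in~\eqref{eq:power} is affine in $y$, with natural coefficients. By induction on
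the pattern, each matrix entry is therefore always infinite, or is given by a
computable positive term in the variables. So the values of $L_i$ and $U_i$ are
given by positive terms.

\underline{The semi-linear set.}
Choose a rational $\rho\in(1,\mu]$ such that $\rho^{|t|}\leq\mu$ for all these
terms $t$. Let $S$ be the set of codes of the vectors
$(\hat L_1,\dots,\hat L_r)$, taken over all kept cases and all natural values of
the variables for which $\hat U_i\leq\mu^3\hat L_i$ for all $i$. For nonzero
values, this last condition bounds a difference of codes by a computable
integer. By Appendix~\ref{app:codes}, $S$ is effectively semi-linear.

Let $w\in\xi(R)$, and take $v'$ as in~\eqref{eq:sandwich}.
By~\eqref{eq:round}, it satisfies
\[
\hat U_i\leq\mu^2E_i(w)\leq\mu^3\hat L_i
\qquad\text{and}\qquad
E_i(w)/\mu\leq\hat L_i\leq\mu^2E_i(w).
\]
So $(E_1(w),\dots,E_r(w))$ is within a factor $\lambda$ of a point of
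$\exp_\rho(S)$.

Conversely, every point of $S$ comes from a word $v'\in R$, and
\[
\hat L_i/\mu\leq L_i(v')\leq E_i(\xi(v'))\leq U_i(v')\leq\hat U_i
\leq\mu^3\hat L_i .
\]
So every point of $\exp_\rho(S)$ is within a factor $\lambda$ of a point of the
joint range. \qed

\end{document}
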